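\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs of shell-type bilinear estimates]
{Short Proofs of Shell-Type Bilinear Decoupling and Strichartz Estimates on Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of J.~Wang's paper
arXiv:2608.19531: the sharp bilinear decoupling inequality for two thin
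shells, and the sharp shell-type bilinear Strichartz estimate on the square
torus. Apart from textbook facts, we use only the Bourgain--Demeter theorem
for the paraboloid. The first proof treats every zone of a sphere as a
neighborhood of a sphere of one dimension less. The second uses H\"older's
inequality with exponents $5$ and $10/3$ and a dispersive bound for the
lattice points in a slab. It works for all $d\ge5$, and so also settles the
five-dimensional case, which Wang left as a conjecture.
\end{abstract}
\maketitle

\section{Introduction}

A decoupling inequality bounds the $L^p$ norm of a sum of functions, whose
spectra lie along a curved surface, by the norms of the summands. Such
inequalities were first studied by Wolff \cite{Wo}. For the paraboloid, the
sharp $\ell^2$ inequality is due to Bourgain and Demeter. To state it, put
\begin{equation*}
\sigma_m(p):=\max\Big\{0,\ \frac m2-\frac{m+2}{p}\Big\}.
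\end{equation*}

\begin{thm}[{\cite[Theorem 1.1]{BD}}]\label{thm:BD}
Let $m\ge1$, $2\le p<\infty$, $\kappa\ge1$ and $\lambda>0$. For
$\nu\in\Z^m$ with $|\nu|\le C\kappa$, let $H_\nu$ be a Schwartz function on
$\R^{m+1}$ with
\begin{equation*}
\supp\widehat{H_\nu}\subset
\big\{(\eta,\tau):|\eta-\lambda\nu|\le C\lambda,\
\big|\tau-|\eta|^2\big|\le C\lambda^2\big\}.
\end{equation*}
Then, for every $\eps>0$,
\begin{equation*}
\Big\|\sum_\nu H_\nu\Big\|_p\lesssim_{\eps,m,p,C}
\kappa^{\sigma_m(p)+\eps}\Big(\sum_\nu\|H_\nu\|_p^2\Big)^{1/2}.
\end{equation*}
\end{thm}

This form follows from the usual one by parabolic rescaling, after sorting
the $\nu$ into $O(1)$ residue classes to separate the supports.

Kinoshita, Nakamura and Sanwal \cite{KNS} showed that $\sigma_m$ improves to
$\sigma_{m-1}$ when the spatial frequencies lie in a thin shell. Fan,
Staffilani, Wang and Wilson \cite{FSWW} proved bilinear decoupling for two
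thick annuli of different radii. The bilinear problem for two thin shells was
solved by J.~Wang \cite{Wa}, whose result we now recall. Write
$e(s):=e^{2\pi is}$ and
\begin{equation*}
Ef(x,t):=\int_{\R^d}e(x\cdot\xi+t|\xi|^2)f(\xi)\,d\xi .
\end{equation*}
Fix a Schwartz function $\psi$ on $\R^{d+1}$ with $|\psi|\ge1$ on the unit
ball and $\supp\widehat\psi\subset B(0,1/2)$. For a ball $B=B(z_0,R)$ put
$\psi_B(z):=\psi((z-z_0)/R)$ and $\omega_B:=|\psi_B|^4$. Given a finitely
overlapping cover of frequency space by caps $\theta$ of size $1/N_1$, let
$f=\sum_\theta f_\theta$ be the decomposition given by a subordinate
partition of unity, sharp or smooth.

\begin{thm}[{\cite[Theorem 1.5]{Wa}}]\label{thm:A}
Let $d\ge2$ and $N_1\ge N_2\ge1$. For $j=1,2$, let $f_j\in L^1(\R^d)$ be
supported in $\{\xi:\big||\xi|-N_j/N_1\big|\le1/N_1\}$. Then, for every ball
$B$ of radius $N_1^2$ and every $\eps>0$,
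\begin{equation}\label{eq:A}
\|Ef_1Ef_2\|_{L^2(\omega_B)}\lesssim_\eps N_2^\eps\,\mathcal C_d
\prod_{j=1}^2\Big(\sum_\theta\|Ef_{j,\theta}\|_{L^4(\omega_B)}^2\Big)^{1/2},
\end{equation}
where $\mathcal C_2=\mathcal C_3=1$ and
$\mathcal C_d=N_2^{(2d-7)/4}(1+N_2^2/N_1)^{1/4}$ for $d\ge4$.
\end{thm}

\begin{rem}
The weight $\omega_B$ dominates $\mathbf 1_B$ and decays rapidly away from
$B$. In \cite{Wa} it is left out of the statement and inserted in Section~2,
before the proof. A weight is needed on the right of \eqref{eq:A}: by
analyticity and the Hahn--Banach theorem, all the $Ef_{j,\theta}$ can be made
uniformly close to $1$ on $B$.
\end{rem}

On the square torus $\T^d=(\R/\Z)^d$ the coefficient can be lowered.

\begin{thm}\label{thm:B}
Let $d\ge5$, $N_1\ge N_2\ge1$ and $C_0>0$. For $j=1,2$, let
$\widehat{\phi_j}$ be supported in $\{k\in\Z^d:\big||k|-N_j\big|\le C_0\}$.
Then, for every $\eps>0$,
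\begin{equation*}
\|e^{it\Delta}\phi_1\,e^{it\Delta}\phi_2\|_{L^2([0,1]\times\T^d)}
\lesssim_{\eps}N_2^\eps\Big(N_2^{d-4}+\frac{N_2^{d-2}}{N_1}\Big)^{1/2}
\|\phi_1\|_{L^2(\T^d)}\|\phi_2\|_{L^2(\T^d)}.
\end{equation*}
\end{thm}

This is Conjecture~1.7 of \cite{Wa}, and it is proved for $d\ge6$ in
\cite[Theorem 1.9]{Wa}. We know of no earlier proof for $d=5$. Wang's
examples \cite[Sections 4 and 7]{Wa} show that the coefficients in both
theorems are optimal up to $N_2^\eps$.

\begin{rem}[Comparison with the original proofs]
The proof of Theorem~\ref{thm:A} in \cite{Wa} distinguishes polar, equatorial
and general plates, the regimes $N_1\ge N_2^2$ and $N_1\le N_2^2$, and the
dimensions $d=4$ and $d\ge5$. It slices each plate vertically and radially,
and quotes the linear estimate of \cite{KNS}. Here the low-frequency piece is
decoupled by two applications of one lemma, which we prove. None of these
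cases or slicings occurs.

For Theorem~\ref{thm:B}, Wang places both factors in $L^4$. The high factor
then requires a two-parameter decomposition of the major arcs, Ramanujan
sums, the divisor bound, and a kernel correction inspired by \cite{Pe}. The
low factor requires a separate argument about projected real frequencies. We
place the high factor in $L^5$ and build its slab into the kernel, after
which absolute values and Young's inequality suffice. The low factor goes
into $L^{10/3}$, where the bound already used for Theorem~\ref{thm:A}
applies.
\end{rem}

\begin{rem}[Sources of the ideas]
Orthogonality in cubes and slabs is a standard device; see \cite{HTT,FSWW}.
From \cite{Wa} we take the localization of the high factor to the diameter of
the low piece, its localization in energy, and the use of a Gaussian kernel
with an energy cutoff. The case $m=d-1$, $\rho=1$ of Lemma~\ref{lem:sphere}
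is essentially \cite[Corollary 3.3]{KNS}. Our proof of that lemma is the
iteration of Pramanik and Seeger \cite{PS}; it was applied to neighborhoods
of subvarieties by Oh \cite{Oh} and by Guo and Zorin-Kranich \cite{GZ}.
Treating large values by a kernel estimate goes back to Bourgain \cite{Bo},
and treating the remaining values by decoupling is the scheme of
\cite{BD,KV}, also followed in \cite{Wa}.
\end{rem}

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:red} contains a reduction common to both theorems.
Theorem~\ref{thm:A} is proved in Section~\ref{sec:dec}.
Section~\ref{sec:frame} deduces Theorem~\ref{thm:B} from one linear estimate,
and Section~\ref{sec:high} proves that estimate.

\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item We put $N:=N_2$ and $h:=\max\{1,N_2^2/N_1\}$, so that $1\le h\le N$.
\item Implicit constants may depend on $d$, $p$ and the constants in the
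hypotheses. We write $A\lessapprox A'$ if $A\lesssim_\eps N^\eps A'$ for all
$\eps>0$.
\item An $m$-sphere is a round sphere, of any center and any radius $R\ge0$,
in an affine $(m+1)$-dimensional subspace of $\R^d$.
\item Once a unit vector $v$ is fixed, $y':=y-(y\cdot v)v$.
\item For a family $(F_k)$ and a set $X$ of indices, $F_X:=\sum_{k\in X}F_k$.
\end{itemize}

\section{A common reduction}\label{sec:red}

If $y,z$ lie on an $m$-sphere of radius $R>0$, and $\Pi_z$ is the tangent
$m$-plane at $z$, then
\begin{equation}\label{eq:tangent}
\dist(y,\Pi_z)=\frac{|y-z|^2}{2R}.
\end{equation}

Let $S_j:=\{k\in\Z^d:\big||k|-N_j\big|\le C_0\}$. We call a pair of sets
$X\subset S_1$, $Y\subset S_2$ \emph{reduced} if there are a unit vector $v$
and numbers $K,\rho$ such that
\begin{enumerate}
\item[(a)] $1\le\rho\le K\le N$ and $K\rho=Nh$;
\item[(b)] $X$ and $Y$ have diameter $O(K)$;
\item[(c)] the numbers $k\cdot v$, $k\in X$, lie in an interval of length
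$O(h)$;
\item[(d)] $Y$ lies within distance $O(\rho)$ of a $(d-2)$-sphere.
\end{enumerate}

\begin{lemma}\label{lem:red}
Let $F_k$ $(k\in S_1)$ and $G_l$ $(l\in S_2)$ be Schwartz functions on
$\R^{d+1}$, or trigonometric polynomials on $\T^{d+1}$, whose spatial
frequencies lie within $O(1)$ of $k$ and $l$ respectively. Then
$S_1\times S_2$ has a partition into products $X\times Y$ of reduced pairs
such that
\begin{equation*}
\|F_{S_1}G_{S_2}\|_2^2\lesssim\sum_{X\times Y}\|F_XG_Y\|_2^2 .
\end{equation*}
\end{lemma}

\begin{proof}
We make three successive cuts. In each, the spatial spectra of the resulting
products have bounded overlap, so Plancherel's theorem applies.

First cut $S_1$ by a grid of cubes of side $N$. The overlap is bounded
because $\diam S_2\lesssim N$. Fix a piece $X_1$. By \eqref{eq:tangent}, it
lies within $O(1+N^2/N_1)=O(h)$ of a hyperplane. Let $v$ be a unit normal of
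this hyperplane.

Next cut $S_2$ by the slabs $jh\le l\cdot v<(j+1)h$, $j\in\Z$. The overlap is
bounded because $X_1$ has width $O(h)$ in the direction $v$. Fix a piece $Y$
and a point $l_0\in Y$, and set
\begin{equation*}
R:=|l_0'|,\qquad K:=\min\{N,\ R+\sqrt{Nh}\},\qquad \rho:=Nh/K .
\end{equation*}
Then $\sqrt{Nh}\le K\le N$, so $h\le\rho\le K$. Also $K\sim R+\sqrt{Nh}$,
since $R\lesssim N$. For $l\in Y$,
\begin{equation*}
\big||l'|^2-R^2\big|\le\big||l|^2-|l_0|^2\big|
+\big|(l\cdot v)^2-(l_0\cdot v)^2\big|\lesssim Nh ,
\end{equation*}
and hence $\big||l'|-R\big|\lesssim\min\{Nh/R,\sqrt{Nh}\}\lesssim\rho$. Thus
$Y$ lies within $O(\rho)$ of the $(d-2)$-sphere
$\{y:|y'|=R,\ y\cdot v=l_0\cdot v\}$. In particular $\diam Y\lesssim K$.

Finally, for this $Y$, cut $X_1$ by a grid of cubes of side $K$. The overlap
is bounded because $\diam Y\lesssim K$, and each piece $X$ forms a reduced
pair with $Y$.
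\end{proof}

\section{Proof of the shell-type bilinear decoupling}\label{sec:dec}

Fix a large constant $C_1$. A family of Schwartz functions $F_k$ on
$\R^{d+1}$ is \emph{admissible} if
\begin{equation*}
\supp\widehat{F_k}\subset
\big\{(\xi,\tau):|\xi-k|\le C_1,\ \big|\tau-|\xi|^2\big|\le C_1\big\}.
\end{equation*}
For a finite set $X\subset\Z^d$, let $\Dec_p(X)$ be the least constant such
that every admissible family satisfies
\begin{equation*}
\|F_X\|_p\le\Dec_p(X)\Big(\sum_{k\in X}\|F_k\|_p^2\Big)^{1/2}.
\end{equation*}
In estimating it we may move $X$ by a rigid motion of $\R^d$. Indeed, such a
motion extends to a volume-preserving affine map of $(\xi,\tau)$ that leaves
$\tau-|\xi|^2$ unchanged.

\subsection{Decoupling near a sphere}

\begin{lemma}\label{lem:sphere}
Let $1\le m\le d-1$, $2\le p<\infty$ and $1\le\rho\le K$. Suppose that
$X\subset\Z^d$ has diameter $O(K)$ and lies within $O(\rho)$ of an
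$m$-sphere. Then
\begin{equation*}
\Dec_p(X)\lesssim_\eps(K/\rho)^{\sigma_m(p)+\eps}\sup_Q\Dec_p(X\cap Q),
\end{equation*}
where $Q$ runs over all cubes of side $\rho$. When $\rho=1$, the supremum is
$O(1)$.
\end{lemma}

\begin{proof}
Let $R$ be the radius of the sphere. If $R\le\rho$, then $O(1)$ cubes of side
$\rho$ cover $X$ and the claim is trivial. Otherwise $\diam X\lesssim R$, so
we may assume that $K\le R$. Fix an integer $n\ge d/\eps$. For $1\le j\le n$
put
\begin{equation*}
\kappa:=(K/\rho)^{1/n},\qquad K_j:=K\kappa^{-j},\qquad
D_j:=\sup_{Q\text{ of side }K_j}\Dec_p(X\cap Q).
\end{equation*}
Since $O(\kappa^d)$ cubes of side $K_1$ cover $X$, the Cauchy--Schwarz
inequality gives $\Dec_p(X)\lesssim\kappa^{d/2}D_1$.

Let $1\le j<n$, and let $Q$ be a cube of side $K_j$. Then
$\rho\le K_{j+1}$ and $K_j^2/R\le K\kappa^{-2j}\le K_{j+1}$. By
\eqref{eq:tangent}, the set $X\cap Q$ lies within $O(K_{j+1})$ of an
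$m$-plane. Write $\xi=(\eta,\zeta)\in\R^m\times\R^{d-m}$. After a rigid
motion, the spectra of the $F_k$ with $k\in X\cap Q$ satisfy
\begin{equation*}
|\eta|\lesssim K_j,\qquad|\zeta|\lesssim K_{j+1},\qquad
\big|\tau-|\eta|^2\big|\le C_1+|\zeta|^2\lesssim K_{j+1}^2 .
\end{equation*}
Group these $k$ according to the cube of a $K_{j+1}$-grid in $\R^m$ that
contains their first $m$ coordinates. Freeze the variable dual to $\zeta$,
and apply Theorem~\ref{thm:BD} with $\lambda=K_{j+1}$ to the sums over the
groups. Then integrate in the frozen variable, using Minkowski's inequality.
Each group has diameter $O(K_{j+1})$, so we obtain
\begin{equation*}
D_j\lesssim_\eps\kappa^{\sigma_m(p)+\eps/2}D_{j+1}.
\end{equation*}
Multiplying these $n-1$ inequalities proves the lemma, because $K_n=\rho$ and
$\kappa^{d/2}\le(K/\rho)^{\eps/2}$.
\end{proof}

Let $(X,Y)$ be a reduced pair. Each of $X$ and $Y$ lies within $O(1)$ of a
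$(d-1)$-sphere, so
\begin{equation}\label{eq:shell}
\Dec_p(X)+\Dec_p(Y)\lessapprox K^{\sigma_{d-1}(p)}.
\end{equation}
For $d\ge3$, property (d) gives a better bound for $Y$. Apply
Lemma~\ref{lem:sphere} with $m=d-2$ to pass from scale $K$ to scale $\rho$,
and then with $m=d-1$ to pass from scale $\rho$ to scale $1$. This gives
\begin{equation}\label{eq:zone}
\Dec_p(Y)\lessapprox(K/\rho)^{\sigma_{d-2}(p)}\rho^{\sigma_{d-1}(p)}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:A}}

Assign to each cap $\theta$ a point $k(\theta)\in\Z^d$ nearest to the center
of $N_1\theta$, and put
\begin{equation*}
F_k(x,t):=\sum_{k(\theta)=k}(\psi_BEf_{1,\theta})(N_1x,N_1^2t),\qquad
G_l(x,t):=\sum_{k(\theta)=l}(\psi_BEf_{2,\theta})(N_1x,N_1^2t).
\end{equation*}
Each sum has $O(1)$ terms. Multiplication by $\psi_B$ moves frequencies by at
most $N_1^{-2}$, so both families are admissible. If $C_0$ is large enough,
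they vanish unless $k\in S_1$ and $l\in S_2$. The change of variables affects
both sides of \eqref{eq:A} by the same factor. It therefore suffices to prove
\begin{equation}\label{eq:goalA}
\|F_XG_Y\|_2^2\lessapprox\mathcal C_d^2
\sum_{(k,l)\in X\times Y}\|F_k\|_4^2\|G_l\|_4^2
\end{equation}
for $(X,Y)=(S_1,S_2)$. The right side is additive under partitions of
$X\times Y$, so by Lemma~\ref{lem:red} we may assume instead that $(X,Y)$ is
reduced. By H\"older's inequality, \eqref{eq:goalA} then follows from
$\Dec_4(X)\Dec_4(Y)\lessapprox\mathcal C_d$.

Note that $\sigma_m(4)=\max\{0,(m-2)/4\}$. For $d=2,3$ the required bound is
\eqref{eq:shell}. For $d\ge4$, we get from \eqref{eq:shell}, \eqref{eq:zone}
and (a) that
\begin{equation*}
\Dec_4(X)\Dec_4(Y)\lessapprox
K^{\frac{d-3}4}(K/\rho)^{\frac{d-4}4}\rho^{\frac{d-3}4}
=(K\rho)^{\frac14}K^{\frac{d-4}2}
\le N^{\frac{2d-7}4}h^{\frac14}\le\mathcal C_d .
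\end{equation*}
This proves Theorem~\ref{thm:A}.\qed

\section{Proof framework of Theorem~\ref{thm:B}}\label{sec:frame}

From now on $d\ge5$. For a finitely supported sequence $a$ on $\Z^d$, let
\begin{equation*}
U_a(x,t):=\sum_ka(k)e(k\cdot x+t|k|^2),\qquad(x,t)\in\T^{d+1}.
\end{equation*}
We have $e^{it\Delta}\phi(x)=U_{\widehat\phi}(x,-ct)$, where $c>0$ depends
only on the normalization of $\Delta$. By periodicity in $t$, it suffices to
prove
\begin{equation}\label{eq:goalB}
\|U_aU_b\|_2\lessapprox(N^{d-4}h)^{1/2}\|a\|_2\|b\|_2
\end{equation}
for $a$ supported in $S_1$ and $b$ supported in $S_2$.

Decoupling passes to the torus in the usual way:
\begin{equation}\label{eq:transfer}
\|U_a\|_p\le\Dec_p(\supp a)\|a\|_2 .
\end{equation}
To see this, use the functions
$F_k=a(k)e(k\cdot x+t|k|^2)\psi(x/T,t/T)$, which are admissible for large
$T$, divide by $\|\psi(\cdot/T)\|_p$, and let $T\to\infty$.

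The arithmetic of the square torus is used in the following estimate, which
is proved in Section~\ref{sec:high}.

\begin{prop}\label{prop:high}
Let $K\ge1$ and let $v$ be a unit vector. Suppose that $\supp a$ lies within
$O(1)$ of a $(d-1)$-sphere, and that all $k,k_0\in\supp a$ satisfy
\begin{equation}\label{eq:hyp}
|k-k_0|\lesssim K,\qquad|(k-k_0)\cdot v|\le1,\qquad
\big||k|^2-|k_0|^2\big|\le K .
\end{equation}
Then $\|U_a\|_5\lesssim_\eps K^{\frac{3d}{10}-1+\eps}\|a\|_2$.
\end{prop}

\noindent\textbf{Step 1: Localization.}
By Lemma~\ref{lem:red}, we may assume that $a$ and $b$ are supported in the
sets $X$ and $Y$ of a reduced pair, with parameters $v,K,\rho$. The temporal
frequencies of $U_b$ lie in an interval of length $O(N)$. By orthogonality in
$t$, we may therefore also assume that the numbers $|k|^2$, $k\in X$, lie in
an interval of length $N$.

\medskip
\noindent\textbf{Step 2: The high factor.}
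The points $(k\cdot v,|k|^2/K)$, $k\in X$, now lie in a rectangle with sides
$O(h)$ and $N/K$. This rectangle meets $O(hN/K)=O(\rho)$ of the squares
$j+[0,1)^2$, $j\in\Z^2$. Write $a=\sum_ja_j$ accordingly. Each $a_j$
satisfies the hypotheses of Proposition~\ref{prop:high}.

We add the pieces by the standard flat decoupling argument. Take
$\chi\in C_c^\infty(\R^2)$ equal to $1$ on $[0,1]^2$, and let $P_j$ be the
Fourier multiplier on $\T^{d+1}$ with symbol $\chi((k\cdot v,\tau/K)-j)$.
Then $P_jU_{a_j}=U_{a_j}$. The symbols have bounded overlap, and each $P_j$
is a superposition of translations of total mass at most
$\|\widehat\chi\|_1$. Hence the map $(H_j)\mapsto\sum_jP_jH_j$ has norm
$O(1)$ from $\ell^2(L^2)$ to $L^2$, and norm $O(\rho^{1/2})$ from
$\ell^2(L^\infty)$ to $L^\infty$. Interpolation and
Proposition~\ref{prop:high} give
\begin{equation}\label{eq:highfactor}
\|U_a\|_5\lesssim\rho^{\frac3{10}}\Big(\sum_j\|U_{a_j}\|_5^2\Big)^{1/2}
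\lessapprox\rho^{\frac3{10}}K^{\frac{3d}{10}-1}\|a\|_2 .
\end{equation}

\medskip
\noindent\textbf{Step 3: The low factor.}
For $d\ge5$ we have $\sigma_{d-2}(10/3)=(d-5)/5$ and
$\sigma_{d-1}(10/3)=(d-4)/5$. So \eqref{eq:zone} and \eqref{eq:transfer} give
\begin{equation}\label{eq:lowfactor}
\|U_b\|_{10/3}\lessapprox\rho^{\frac15}K^{\frac d5-1}\|b\|_2 .
\end{equation}

\medskip
\noindent\textbf{Step 4: Conclusion.}
By H\"older's inequality, $\|U_aU_b\|_2\le\|U_a\|_5\|U_b\|_{10/3}$. By (a),
the product of the coefficients in \eqref{eq:highfactor} and
\eqref{eq:lowfactor} is
\begin{equation*}
\rho^{\frac12}K^{\frac d2-2}=(K\rho)^{\frac12}K^{\frac{d-5}2}
\le(N^{d-4}h)^{\frac12}.
\end{equation*}
This proves \eqref{eq:goalB}, assuming Proposition~\ref{prop:high}.

\section{Proof of the localized high-frequency estimate}\label{sec:high}

We prove Proposition~\ref{prop:high}. We may assume that $K$ is an integer
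and that $\|a\|_2=1$. Fix $k_0\in\supp a$, and define
\begin{equation*}
w(y):=\exp\big(-\pi K^{-2}|y'|^2-\pi(y\cdot v)^2\big),\qquad
\Theta_s(x):=\sum_{k\in\Z^d}w(k-k_0)\,e(k\cdot x+s|k|^2).
\end{equation*}

\medskip
\noindent\textbf{Step 1: A dispersive bound in the slab.}

\begin{lemma}\label{lem:disp}
Let $s=r/q+\varphi$, where $(r,q)=1$, $1\le q\le K$ and
$|\varphi|\le1/(qK)$. Then, uniformly in $v$ and $k_0$,
\begin{equation*}
\|\Theta_s\|_\infty\lesssim K^{d-1}q^{-3/2}(1+K^2|\varphi|)^{-2}.
\end{equation*}
\end{lemma}

\begin{proof}
Changing $k_0$ only translates $|\Theta_s|$, so let $k_0=0$. Expand
\begin{equation*}
e(r|k|^2/q)=\sum_{\nu\in(\Z/q\Z)^d}c_\nu\,e(-\nu\cdot k/q),\qquad
c_\nu:=\prod_{i=1}^d\frac1q\sum_{n\bmod q}e\Big(\frac{rn^2+\nu_in}{q}\Big).
\end{equation*}
Expanding the square shows that each Gauss sum here has squared modulus at
most $q\,\#\{j\bmod q:q\mid2rj\}\le2q$. Thus $|c_\nu|\lesssim q^{-d/2}$. With
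$g(y):=w(y)e(\varphi|y|^2)$, Poisson summation gives
\begin{equation*}
\Theta_s(x)=\sum_{\nu\in\Z^d}c_\nu\,\widehat g(\nu/q-x).
\end{equation*}
Put $z_1:=K^{-2}-2i\varphi$ and $z_2:=1-2i\varphi$. Then
\begin{equation*}
\widehat g(y)=z_1^{-(d-1)/2}z_2^{-1/2}
\exp\big(-\pi|y'|^2/z_1-\pi(y\cdot v)^2/z_2\big).
\end{equation*}
The assumptions on $q$ and $\varphi$ give
\begin{equation*}
\operatorname{Re}\frac1{z_1}=\frac1{K^{-2}+4K^2\varphi^2}\ge\frac{q^2}5,
\qquad
\operatorname{Re}\frac1{z_2}=\frac1{1+4\varphi^2}\ge\frac15 .
\end{equation*}
Since $|z_2|\ge1$, it follows that
\begin{equation*}
|\Theta_s(x)|\lesssim q^{-d/2}|z_1|^{-(d-1)/2}\sum_{y\in\Z^d-qx}
\exp\Big(-\frac\pi5\Big(|y'|^2+\frac{(y\cdot v)^2}{q^2}\Big)\Big).
\end{equation*}
Tile $\R^d$ by unit cubes with one edge parallel to $v$. Each contains $O(1)$
points of $\Z^d-qx$, so the last sum is $O(q)$. The lemma follows, because
$|z_1|\sim K^{-2}(1+K^2|\varphi|)$ and $d\ge5$.
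\end{proof}

\noindent\textbf{Step 2: The kernel.}
Let $\Phi$ be the Fej\'er kernel on $\T$ with
$\widehat\Phi(j)=\max\{0,1-|j|/(2K)\}$. It satisfies
\begin{equation*}
0\le\Phi(t)\lesssim W(t):=K\big(1+K\dist(t,\Z)\big)^{-2}.
\end{equation*}
Define
\begin{equation}\label{eq:kernel}
\Gamma(x,t):=\int_\T e\big(|k_0|^2(t-s)\big)\,\Phi(t-s)\,\Theta_s(x)\,ds .
\end{equation}
The Fourier coefficient of $\Gamma$ at $(k,|k|^2)$ is
$w(k-k_0)\widehat\Phi(|k|^2-|k_0|^2)$, and all the others vanish. These
coefficients are nonnegative, and by \eqref{eq:hyp} they are $\gtrsim1$ for
$k\in\supp a$. Hence, for every $f\in L^2(\T^{d+1})$,
\begin{equation}\label{eq:TT}
|\langle U_a,f\rangle|^2\le\sum_{k\in\supp a}|\widehat f(k,|k|^2)|^2
\lesssim\langle\Gamma*f,f\rangle .
\end{equation}

By Dirichlet's theorem, $\T$ has a partition into measurable sets $I_{r/q}$,
indexed by the reduced fractions in $\T$ with $q\le K$, such that $I_{r/q}$
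lies within $1/(qK)$ of $r/q$. For dyadic $1\le Q\le K$ put
\begin{equation*}
\mathfrak M_Q:=\bigcup_{r/q:\ Q\le q<2Q}I_{r/q},\qquad
W_Q(t):=\sum_{r/q:\ Q\le q<2Q}W(t-r/q).
\end{equation*}
Let $\Gamma_Q$ be the part of \eqref{eq:kernel} with $s\in\mathfrak M_Q$, so
that $\Gamma=\sum_Q\Gamma_Q$. The fractions occurring in $W_Q$ are
$(2Q)^{-2}$-separated. Therefore
\begin{equation}\label{eq:WQ}
\|W_Q\|_1\lesssim Q^2,\qquad\|W_Q\|_\infty\lesssim K+Q^2 .
\end{equation}
For $s\in I_{r/q}$ we have $\Phi(t-s)\lesssim W(t-r/q)$. Also
$\int_\R(1+K^2|\varphi|)^{-2\beta}d\varphi\lesssim K^{-2}$ when
$\beta\ge3/5$. Lemma~\ref{lem:disp} thus gives
\begin{equation}\label{eq:arcs}
\int_{\mathfrak M_Q}\Phi(t-s)\|\Theta_s\|_\infty^\beta\,ds
\lesssim K^{-2}\big(K^{d-1}Q^{-3/2}\big)^\beta\,W_Q(t),
\qquad\beta\in\{3/5,\,1\}.
\end{equation}

\medskip
\noindent\textbf{Step 3: Large and small denominators.}
If $Q>\sqrt K$, then \eqref{eq:WQ} and \eqref{eq:arcs} with $\beta=1$ give
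\begin{equation}\label{eq:large}
\|\Gamma_Q\|_\infty\lesssim K^{d-3}Q^{1/2}.
\end{equation}

Now let $Q\le\sqrt K$. Convolution with $\Theta_s$ on $\T^d$ has norm at most
$1$ on $L^2$, and norm at most $\|\Theta_s\|_\infty$ from $L^1$ to
$L^\infty$. Its norm from $L^{5/4}$ to $L^5$ is therefore at most
$\|\Theta_s\|_\infty^{3/5}$. So \eqref{eq:arcs} with $\beta=3/5$ bounds the
norm of convolution with $\Gamma_Q(\cdot,t)$ between these spaces. By
\eqref{eq:WQ}, $\|W_Q\|_{5/2}\lesssim Q^{4/5}K^{3/5}$. Minkowski's inequality
and Young's inequality in $t$ now give
\begin{equation}\label{eq:small}
\|\Gamma_Q*f\|_5\lesssim
K^{\frac{3(d-1)}5-2}Q^{-\frac9{10}}\|W_Q\|_{5/2}\|f\|_{5/4}
\lesssim K^{\frac{3d}5-2}Q^{-\frac1{10}}\|f\|_{5/4}.
\end{equation}

Sum \eqref{eq:large} and \eqref{eq:small} over dyadic $Q\le K$ and insert the
result in \eqref{eq:TT}. We obtain
\begin{equation}\label{eq:dual}
|\langle U_a,f\rangle|^2\lesssim
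K^{\frac{3d}5-2}\|f\|_{5/4}^2+K^{d-\frac52}\|f\|_1^2 .
\end{equation}

\medskip
\noindent\textbf{Step 4: Completion of the $L^5$ estimate.}
Define $\alpha>0$ by $\alpha^2=C_2K^{d-5/2}$, where $C_2$ is a large
constant, and put
\begin{equation*}
\mathcal I:=\int_{\{|U_a|>\alpha\}}|U_a|^5,\qquad
f:=|U_a|^3U_a\mathbf 1_{\{|U_a|>\alpha\}}.
\end{equation*}
Then $\langle U_a,f\rangle=\mathcal I$, $\|f\|_{5/4}=\mathcal I^{4/5}$ and
$\|f\|_1\le\mathcal I/\alpha$. So \eqref{eq:dual} becomes
\begin{equation*}
\mathcal I^2\lesssim K^{\frac{3d}5-2}\mathcal I^{8/5}+C_2^{-1}\mathcal I^2 .
\end{equation*}
If $C_2$ is large enough, the last term can be absorbed, and
$\mathcal I\lesssim K^{3d/2-5}$.

For the remaining values, use \eqref{eq:transfer} and Lemma~\ref{lem:sphere}
with $m=d-1$, $\rho=1$ and $p=3$. Since $\sigma_{d-1}(3)=(d-5)/6$,
\begin{equation*}
\int_{\{|U_a|\le\alpha\}}|U_a|^5\le\alpha^2\|U_a\|_3^3
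\lesssim_\eps K^{d-\frac52}K^{\frac{d-5}2+\eps}=K^{\frac{3d}2-5+\eps}.
\end{equation*}
Adding the two integrals and taking fifth roots proves
Proposition~\ref{prop:high}, and with it Theorem~\ref{thm:B}.\qed

\end{document}
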